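\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}
\title{Arrest of Vortex Decay in Isolated Finite Temperature Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the thermal decay of a vortex in an axisymmetric harmonic trap, motivated by the simulations of Allen \emph{et al.} (Phys. Rev. A \textbf{87}, 013630 (2013)), who described it by an exponential growth of the vortex radius. Starting from the many-body Schr\"odinger equation in the Gross-Pitaevskii limit, we prove that below a temperature $T_*$ the decay is never completed: the condensate keeps a finite fraction of its angular momentum at all times. We find $T_*$ explicitly. For a vortex of energy $E_v$ and angular momentum $L_0$ in a large condensate, $(k_BT_*)^4\simeq\hbar^3\omega_\perp^4\omega_zL_0^2/4\zeta(4)E_v$. No higher threshold follows from unitarity and the macroscopic conservation laws. We also determine the equilibrium precession frequency, and obtain a corresponding bound for the ZNG equations that holds for any combination of collision terms. Within a simple friction model, the vortex stops at a finite radius for $T<1.10\,T_*$, and its lifetime diverges as this temperature is approached from above.
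\end{abstract}
\maketitle

\section{Introduction}

An off-centre vortex in a trapped Bose-Einstein condensate precesses about the trap axis~\cite{fetter}, a motion that can be followed in real time~\cite{freilich}. At finite temperature it also drifts outwards, because of friction with the thermal cloud. This friction has been calculated from quasiparticle scattering~\cite{fedichev} and from stochastic field theories~\cite{duine,rooney,mehdi}. The most recent calculation, by Krause and Bradley~\cite{krause}, includes the phonons and agrees well with measurement~\cite{moon}. These theories treat the cloud as a reservoir whose state is fixed. If that reservoir is at rest, the vortex leaves the condensate at every nonzero temperature.

Allen \emph{et al.}~\cite{allen}, following Jackson \emph{et al.}~\cite{jackson}, let the cloud evolve according to the equations of Zaremba, Nikuni and Griffin (ZNG)~\cite{zng}. They fitted the vortex radius to $r_0e^{\gamma t}$, and found that both $\gamma$ and the precession frequency rise rapidly with temperature and depend on which collisions are included.

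Our motivation is that a fit of this kind cannot decide the fate of the vortex. In an axisymmetric trap the angular momentum lost by the condensate goes to the cloud, and a cold cloud may be unable to accept it. This mechanism is not new. Zhuravlev \emph{et al.}~\cite{zhuravlev} coupled a vortex array to a rotating cloud, and Ref.~\cite{jackson} showed that an imposed rotation of the cloud reduces $\gamma$. The closest work is that of Wright \emph{et al.}~\cite{wright}, who simulated a two-dimensional classical field with an energy cutoff at fixed angular momentum. They found precessing equilibria whose radius and frequency grow with energy until the vortex is expelled. To our knowledge, however, there has been neither a formula for the threshold nor a proof that the vortex survives in the quantum gas. We give both here, in three dimensions, without a kinetic equation, a cutoff or an assumption of ergodicity.

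Our approach builds on the derivation of the Gross-Pitaevskii (GP) energy by Lieb and Seiringer~\cite{ls} and by Nam \emph{et al.}~\cite{nrs}. It also uses the spatial separation of condensate and cloud, which Deuchert \emph{et al.}~\cite{dsy} exploited for the equilibrium of a non-rotating gas. The additional step is to show that the wavefunction of the condensate can be measured without changing the energy, angular momentum or entropy at leading order. This turns a static free energy bound into a restriction on each outcome of the dynamics.

The article is arranged as follows. Section~\ref{sec:back} defines the model and the initial state. In Section~\ref{sec:decay} we obtain the threshold and discuss collisions in the ZNG theory. Section~\ref{sec:freq} treats the precession frequency and gives estimates for the experiment of Freilich \emph{et al.}~\cite{freilich}, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

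\section{Background and theory}
\label{sec:back}

\subsection{The many-body formalism}

We set $\hbar=m=\omega_\perp=k_B=1$ and $\lambda=\omega_z/\omega_\perp$. The one-body operators are $h=-\frac12\nabla^2+V$, with $V=\frac12(x^2+y^2+\lambda^2z^2)$, and $l=-i\partial_\theta$. They commute, and $|l|\le h$. For $N$ bosons,
\begin{equation}
H=\sum_ih_i+\sum_{i<j}w_N(\mathbf r_i-\mathbf r_j),\qquad L=\sum_il_i,
\end{equation}
where $w_N(\mathbf r)=N^2w(N\mathbf r)$, and $w\ge0$ is bounded, radial and of finite range. If $a_s>0$ is the scattering length of $w_N$, then $g=4\pi Na_s$ is independent of $N$. For a normalised wavefunction $\phi$ we write
\begin{equation}
\cE[\phi]=\langle\phi,h\phi\rangle+\frac g2\int|\phi|^4,\qquad
\ell[\phi]=\langle\phi,l\phi\rangle,
\end{equation}
and $\cE_g=\min\cE$. Unless stated otherwise, limits refer to $N\to\infty$, and $C$ is a constant independent of $N$.

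We consider sequences of $N$-body density operators $\Gamma_N$ with $\langle H\rangle\le CN$. The fraction of atoms outside the mode $\phi$ is the observable
\begin{equation}
X_\phi=\frac1N\sum_i\bigl(1-|\phi\rangle\langle\phi|\bigr)_i,
\end{equation}
and we call the sequence \emph{condensed in} $\phi$ if $\langle X_\phi\rangle\to0$.

After a long evolution the condensate wavefunction may differ from run to run. The energy bound makes the one-body density matrices precompact in trace norm. The quantum de Finetti theorem~\cite{lnr} then provides a subsequence and a probability measure $\nu$ on normalised wavefunctions such that, for every $k$, the normalised $k$-body density matrix converges to $\int|\phi^{\otimes k}\rangle\langle\phi^{\otimes k}|\,d\nu(\phi)$. We call each $\phi$ in the support of any such $\nu$ a \emph{condensate wavefunction} of the sequence.

\subsection{The thermal cloud and the initial state}

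The relevant temperatures are
\begin{equation}
T=\tau N^{1/4},\qquad \tau>0\ \text{fixed}.
\end{equation}
A thermal cloud then holds only of order $N^{3/4}$ atoms, but its energy and moment of inertia are of order $N$, so it competes with the condensate on equal terms.

For $|\Omega|<1$, the operator $h-\Omega l$ consists of three oscillators with frequencies $1\pm\Omega$ and $\lambda$. The partition function of the ideal gas at zero chemical potential, $\ln Z=\sum_{k\ge1}k^{-1}\Tr e^{-k(h-\Omega l)/T}$, therefore satisfies
\begin{equation}
\frac TN\ln Z\le p(\tau,\Omega)\equiv\frac{A\tau^4}{1-\Omega^2},\qquad A=\frac{\zeta(4)}\lambda,
\label{eq:p}
\end{equation}
with equality in the limit.

A cloud with entropy $sN^{3/4}$ and angular momentum $jN$ has energy $N\cU$, where
\begin{equation}
\cU(s,j)=\sup_{\tau>0,\,|\Omega|<1}\{\tau s+\Omega j-p(\tau,\Omega)\}.
\label{eq:leg}
\end{equation}
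Carrying out the maximisation over $\tau$ gives
\begin{align}
\cU(s,j)&=\tfrac32I+\max_{|\Omega|\le1}\{\Omega j-Ic(\Omega)\},\label{eq:U}\\
c(\Omega)&=\tfrac32\bigl[1-(1-\Omega^2)^{1/3}\bigr]\ge\tfrac12\Omega^2,
\end{align}
with $I=2A(s/4A)^{4/3}$. For $s>0$ the maximiser in Eq.~(\ref{eq:leg}) is unique, and it is determined by $(s,j)=(\partial_\tau p,\partial_\Omega p)$. Hence $\cU$ is differentiable, with $\partial_s\cU=\tau>0$ and $\partial_j\cU=\Omega$. For a cloud at rest, $I=2A\tau^4$ is its moment of inertia divided by $N$.

Let $S=-\Tr\Gamma\ln\Gamma$, and let $F=\langle H-\Omega L\rangle-TS$ be the free energy. The following is proved in Appendix~\ref{app:free}.

\begin{lemma}\label{lem:free}
Fix $\tau>0$ and $|\Omega|<1$. If $\Gamma_N$ is condensed in $\phi$ and $\langle H\rangle\le CN$, then $\cE[\phi]<\infty$ and
\begin{equation}
\liminf F/N\ge\cE[\phi]-\Omega\ell[\phi]-p(\tau,\Omega).
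\label{eq:free}
\end{equation}
For each $\phi$ of finite energy there is such a sequence for which $F/N$ converges to the right-hand side.
\end{lemma}

We say that any sequence of the latter kind is \emph{prepared in} $(\phi,\tau,\Omega)$. It is in thermal equilibrium, to leading order, subject to the condensate having the prescribed wavefunction. The initial condition of Ref.~\cite{allen} corresponds to $(\phi_0,\tau,0)$, where $\phi_0$ contains a vortex.

\section{Vortex decay}
\label{sec:decay}

Let $\Gamma_N$ be prepared in $(\phi_0,\tau,0)$, and put
\begin{equation}
I=2A\tau^4,\qquad \ell_0=\ell[\phi_0],\qquad e_0=\cE[\phi_0]+\tfrac32I.
\end{equation}
We write $P_N$ for the projector on the shell $|H/N-e_0|\le\delta_N$, $|L/N-\ell_0|\le\delta_N$. If $\delta_N\to0$ slowly enough, then $\Tr P_N\Gamma_N\to1$ (Lemma~\ref{lem:conc} below). Our main result, proved in Appendix~\ref{app:dyn}, identifies the states that the condensate can reach.

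\begin{theorem}\label{th:main}
Let $t_N$ be any sequence of times. Every condensate wavefunction $\phi$ of $e^{-iHt_N}\Gamma_Ne^{iHt_N}$ satisfies
\begin{equation}
\cE[\phi]+\max_{|\Omega|\le1}\bigl\{\Omega(\ell_0-\ell[\phi])-Ic(\Omega)\bigr\}\le\cE[\phi_0].
\label{eq:main}
\end{equation}
Conversely, suppose that $\phi$ satisfies this inequality strictly. If $\delta_N\to0$ slowly enough, there are unitary operators that commute with $P_N$ and take $\Gamma_N$ to a sequence condensed in $\phi$.
\end{theorem}

The second term in Eq.~(\ref{eq:main}) is the least work needed to spin up the cloud, and the condensate has to supply it. The times $t_N$ may grow arbitrarily fast with $N$, so thermal activation and tunnelling are included.

To apply this to a vortex, let $\Delta=\cE[\phi_0]-\cE_g$ be its energy per atom, and suppose that $0<\Delta<\ell_0$. For a centred vortex, this says that the thermodynamic critical rotation frequency is less than $\omega_\perp$. Define
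\begin{equation}
I_*=\max_{0<\Omega\le1}\frac{\Omega\ell_0-\Delta}{c(\Omega)},\qquad
T_*=\left[\frac{\lambda NI_*}{2\zeta(4)}\right]^{1/4}.
\label{eq:Tstar}
\end{equation}

\begin{theorem}\label{th:thr}
If $T<T_*$, then for any sequence of times, every condensate wavefunction has $\cE[\phi]\le\cE[\phi_0]$ and
\begin{equation}
\ell[\phi]\ge\ell_{\min}\equiv\ell_0-\min_{0<\Omega\le1}\frac{\Delta+Ic(\Omega)}\Omega>0.
\label{eq:lmin}
\end{equation}
If $T>T_*$, there are unitary operators preserving the shell that take the condensate to its vortex-free ground state.
\end{theorem}

\emph{Proof.} The choice $\Omega=0$ in Eq.~(\ref{eq:main}) gives the energy bound. For $\Omega>0$, inserting $\cE[\phi]\ge\cE_g$ gives $\Omega(\ell_0-\ell[\phi])\le\Delta+Ic(\Omega)$. This is Eq.~(\ref{eq:lmin}), and $\ell_{\min}>0$ precisely when $I<I_*$. If $I>I_*$, then $\Omega\ell_0-Ic(\Omega)<\Delta$ on all of $[-1,1]$. The ground state has $\ell=0$, so it satisfies Eq.~(\ref{eq:main}) strictly. $\square$

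The second statement does not say that the actual dynamics expels the vortex as soon as $T>T_*$. It says that $T_*$ cannot be raised by any argument that uses only unitarity and the conservation of the shell.

For $\Delta\ll\ell_0$ and fixed $T/T_*$, the optimal $\Omega$ is small and $c\simeq\Omega^2/2$. Then
\begin{equation}
I_*\simeq\frac{\ell_0^2}{2\Delta},\qquad
\ell_{\min}\simeq\ell_0\Bigl[1-\Bigl(\frac T{T_*}\Bigr)^2\Bigr].
\label{eq:small}
\end{equation}
With $E_v=N\Delta$ and $L_0=N\ell_0$, this is the formula in the abstract. The threshold involves only two zero temperature properties of the vortex. At fixed $g$ the ratio $T_*/T_c$ falls only as $N^{-1/12}$.

\subsection{Persistence of the circulation}

Angular momentum could also be carried by surface waves or by centre-of-mass motion. In a large condensate the energy bound in Theorem~\ref{th:thr} rules this out. Let $R=(15\lambda g/4\pi)^{1/5}$ be the Thomas-Fermi (TF) radius, $n_{\rm TF}=(R^2/2-V)_+/g$ the TF density, and $\cE_{\rm TF}=\int(Vn_{\rm TF}+gn_{\rm TF}^2/2)$. The usual single-vortex states satisfy~\cite{fetter}
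\begin{equation}
\cE[\phi]-\cE_{\rm TF}\le C_0R^{-2}\ln R.
\label{eq:low}
\end{equation}

In Appendix~\ref{app:wind} we show that, for large $R$, every $\phi$ obeying Eq.~(\ref{eq:low}) has
\begin{equation}
\ell[\phi]=\int_{\mathcal G}n_{\rm TF}\,\kappa\,d\mathbf r+O\bigl(R^{-1/4}\sqrt{\ln R}\bigr).
\label{eq:wind}
\end{equation}
Here $\mathcal G$ is a union of circles about the $z$ axis on which $|\phi|^2\ge n_{\rm TF}/4>0$, and $\kappa$ is the winding number of the phase around each circle. The implied constant depends only on $C_0$ and $\lambda$.

If $\phi_0$ obeys Eq.~(\ref{eq:low}), so does every later condensate wavefunction, and $\Delta\to0$ as $R\to\infty$. Now fix $\ell_0>0$ and $T/T_*<1$, and take $R$ large but independent of $N$. Equations~(\ref{eq:small}) and (\ref{eq:wind}) force $\kappa>0$ on a set of circles of positive volume. Quantised circulation is therefore present inside the condensate at all times.

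\subsection{Effect of collisions in the ZNG theory}

A similar bound holds in the model of Ref.~\cite{allen}, without any scaling limit. It follows from a standard Lyapunov argument. Let $\Phi$ be the condensate field, $n_c=|\Phi|^2$, and let $f$ be the thermal distribution, with density $\tilde n$. With $d\varpi=d\mathbf r\,d\mathbf p/(2\pi)^3$, define
\begin{align}
E={}&\langle\Phi,h\Phi\rangle+\int(\tfrac12\mathbf p^2+V)f\,d\varpi\nonumber\\
&+4\pi a_s\int(\tfrac12n_c^2+2n_c\tilde n+\tilde n^2)\,d\mathbf r,\\
S={}&\int[(1+f)\ln(1+f)-f\ln f]\,d\varpi.
\end{align}
The two components have angular momenta $L_c=\langle\Phi,l\Phi\rangle$ and $\tilde L=\int(xp_y-yp_x)f\,d\varpi$.

We consider solutions that are regular enough for the usual integrations by parts. The mean fields are the functional derivatives of the rotationally invariant $E$. The collisionless motion thus conserves $N$, $E$, $L_c+\tilde L$ and $S$. The thermal collisions $C_{22}$ conserve number, momentum and energy locally. The exchange collisions $C_{12}$ give the cloud exactly the number, momentum and energy that the source term removes from $\Phi$. Each collision integral changes $S$ by an integral of terms of the form $(a-b)\ln(a/b)\ge0$.

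For $T>0$ and $0\le\Omega<1$, let $F_\Omega$ be the infimum of $E-TS-\Omega\tilde L$ at fixed $N$. Let $\Delta F$ be the initial value of $E-TS-F_0$. Since $E-TS$ cannot increase,
\begin{equation}
\Omega\tilde L(t)\le\Delta F+F_0-F_\Omega .
\end{equation}
The shift $\mathbf p\to\mathbf p+\Omega\hat{\mathbf z}\times\mathbf r$ shows that $F_\Omega=\inf(E-TS-\Omega^2\tilde I/2)$, where $\tilde I=\int(x^2+y^2)\tilde n$. Hence $F_0-F_\Omega\le\Omega^2\tilde I_\Omega/2$, where $\tilde I_\Omega$ is the lower limit of $\tilde I$ along a minimising sequence. If the cloud starts at rest, then for all $t\ge0$ and $0<\Omega<1$,
\begin{equation}
L_c(t)\ge L_c(0)-\frac{\Delta F}\Omega-\frac{\Omega\tilde I_\Omega}2 .
\label{eq:zng}
\end{equation}

This bound is the same with both collision integrals, with either one, or with neither. The collisions control the speed of the transfer, as Allen \emph{et al.} found, but none of them can take it beyond Eq.~(\ref{eq:zng}).

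\section{Precession frequency of a vortex}
\label{sec:freq}

If the gas does equilibrate, its final state is the microcanonical ensemble on the shell. This state can also be found exactly (Appendix~\ref{app:dyn}).

\begin{theorem}\label{th:eq}
Let $s'$ be the supremum of those $s$ for which $\cE[\phi]+\cU(s,\ell_0-\ell[\phi])=e_0$ has a solution $\phi$, and let $I'=2A(s'/4A)^{4/3}\ge I$. If $\delta_N\to0$ slowly enough, every condensate wavefunction of $P_N/\Tr P_N$ minimises $\cE[\phi]+\cU(s',\ell_0-\ell[\phi])$, with minimum value $e_0$. It solves
\begin{gather}
(h+g|\phi|^2-\Omega l)\phi=\mu\phi,\label{eq:gp}\\
\ell_0-\ell[\phi]=I'\,\Omega\,(1-\Omega^2)^{-2/3}.\label{eq:lock}
\end{gather}
\end{theorem}

Equation~(\ref{eq:gp}) describes a solution of the time-dependent GP equation that rotates rigidly, so an off-axis vortex precesses at the frequency $\Omega$. By Eq.~(\ref{eq:lock}), this is also the angular velocity of the cloud. Since $I'\ge I$, the equilibrium wavefunction obeys Eq.~(\ref{eq:main}), and for $T<T_*$ it obeys Eq.~(\ref{eq:lmin}). In the opposite limit, comparison with the ground state gives $\cE[\phi]-\cE_g\le\ell_0^2/2I$. The complete decay predicted by reservoir theories is thus recovered for $T\gg T_*$.

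\subsection{Approach to the final orbit}

The theorems do not give the time dependence. For this we use a model, and the rest of this section is approximate. We assume a straight vortex in an oblate TF condensate, weak friction, and a cloud that rotates slowly and rigidly.

With $q=1-r_v^2/R^2$, the angular momentum and energy per atom are $\ell=q^{5/2}$ and $\frac53\omega_0q^{3/2}$, to logarithmic accuracy~\cite{fetter}. The precession frequency is then $\omega_v=\omega_0/q$. The cloud rotates at $\Omega=(\ell_0-\ell)/I$, and friction acts on the relative motion~\cite{zhuravlev,jackson}, so that $\dot r_v=\alpha r_v(\omega_v-\Omega)$. Here $\alpha(r_v)$ may be any smooth positive function. The constant $\gamma$ is therefore replaced by
\begin{equation}
\frac{\dot r_v}{r_v}=\frac{\alpha\omega_0}q\left[1-\frac{q\,(q_0^{5/2}-q^{5/2})}{I\omega_0}\right],
\label{eq:ode}
\end{equation}
where $q_0$ is the initial value of $q$.

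The numerator in the bracket has a quadratic maximum at $q=(2/7)^{2/5}q_0$. The bracket therefore has a zero if and only if $I\le I_e$, where
\begin{equation}
I_e\omega_0=\tfrac57\bigl(\tfrac27\bigr)^{2/5}q_0^{7/2}\simeq0.433\,q_0^{7/2}.
\label{eq:Ie}
\end{equation}
In the same approximation, Eq.~(\ref{eq:small}) gives $I_*\omega_0=0.3\,q_0^{7/2}$. The model thus predicts escape above $T_e=(I_e/I_*)^{1/4}T_*\simeq1.10\,T_*$, close to the rigorous threshold. Just above $T_e$ the vortex lingers near the maximum, and integration of Eq.~(\ref{eq:ode}) gives a lifetime proportional to $(T-T_e)^{-1/2}$.

Below $T_e$ the vortex stops at the first zero of the bracket. The ratio $y$ of its final to its initial precession frequency is the smaller root of
\begin{equation}
y^{-1}-y^{-7/2}=I\omega_0q_0^{-7/2}=0.3\,(T/T_*)^4.
\label{eq:y}
\end{equation}
It rises from $1+0.12(T/T_*)^4$ at low temperature to $(7/2)^{2/5}\simeq1.65$ at $T_e$. Neither $y$ nor $T_e$ depends on $\alpha$.

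\subsection{Experimental parameters of Freilich \emph{et al.}}

In this experiment $T$ is less than the chemical potential $\mu=R^2/2$, so the mean field of the condensate affects the moment of inertia of the cloud. We use the standard Hartree-Fock profile $\tilde n=(T/2\pi)^{3/2}g_{3/2}(e^{-|V-\mu|/T})$, where $g_{3/2}$ is the Bose function, and neglect centrifugal distortion. Expanding about $V=\mu$ gives
\begin{align}
NI&=\frac{8T^{3/2}}{3\sqrt\pi\lambda}\int_0^\infty V^{3/2}g_{3/2}(e^{-|V-\mu|/T})\,dV\nonumber\\
&\simeq\frac{4.04}\lambda\,\mu^{3/2}T^{5/2}\Bigl(1+0.59\frac{T^2}{\mu^2}\Bigr).
\label{eq:HF}
\end{align}

We take the values used in Ref.~\cite{allen}: $N=6\times10^5$, $\omega_\perp=2\pi\times36$~Hz, $\lambda=\sqrt8$, $R\simeq9.5$ and $r_0=0.35R$. Equation~(3) of that work gives $\omega_0\simeq0.076$. With Eq.~(\ref{eq:HF}) in place of $I=2A\tau^4$, the conditions $I=I_*$ and $I=I_e$ give
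\begin{equation}
T_*\approx42~\text{nK},\qquad T_e\approx48~\text{nK},
\end{equation}
or about $0.22T_c$ and $0.25T_c$.

These are estimates only, but they fall inside the range simulated by Allen \emph{et al.} At their temperature of $39$~nK, the first equality in Eq.~(\ref{eq:y}) gives $y\approx1.13$, so the vortex should stop near $r_v=0.48R$. A decay rate fitted at this temperature should then be read as an initial slope, and not as an inverse lifetime.

\section{Conclusion}
\label{sec:conc}

We have proved that, in the GP limit, an isolated Bose gas cannot complete the decay of a vortex below the temperature in Eq.~(\ref{eq:Tstar}). The result holds for the exact many-body dynamics, uniformly in time, and it is the best that the macroscopic conservation laws allow. We have also found the equilibrium precession frequency, and a bound for the ZNG equations that is independent of the collision terms. The decay law~(\ref{eq:ode}) rests on further approximations, and we have not calculated the friction coefficient itself.

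Axial symmetry is essential, since a static anisotropy slowly spins the cloud down~\cite{guery,zhuravlev}. Below $T_*$ we therefore expect the measured lifetime of a vortex to be set by imperfections of the trap, and to grow as these are reduced. Real-time imaging could test this.

\appendix

\section{Free energy at fixed condensate wavefunction}
\label{app:free}

We use two published results. The first is the GP lower bound with a rank-one perturbation (Ref.~\cite{nrs}, Sec.~4; see also Ref.~\cite{ls}). For normalised $\phi$ and $K\ge0$,
\begin{multline}
\liminf\,\inf\mathrm{spec}\,(H/N+KX_\phi)\\
\ge\inf_{\|\psi\|=1}\bigl\{\cE[\psi]+K(1-|\langle\phi,\psi\rangle|^2)\bigr\}.
\label{eq:nrs}
\end{multline}
By lower semicontinuity, the right-hand side tends to $\cE[\phi]$ as $K\to\infty$. The bound also holds for $n\le N$ atoms interacting through $w_N$, provided $n/N\to1$. Indeed, rescaling lengths by $n/N$ bounds their Hamiltonian below by $(n/N)^2$ times the one with interaction $w_n$, and changes $\phi$ by $o(1)$ in norm.

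The second is localisation in Fock space~\cite{lewin}. If $\chi^2+\bar\chi^2=1$, the map $\psi\mapsto\chi\psi\oplus\bar\chi\psi$ induces an isometry into a product of two Fock spaces. The image of $\Gamma$ has marginals $\Gamma_\chi$ and $\Gamma_{\bar\chi}$. Their reduced density matrices are those of $\Gamma$, multiplied by $\chi$ or $\bar\chi$ in every argument. By subadditivity, $S(\Gamma)\le S(\Gamma_\chi)+S(\Gamma_{\bar\chi})$.

\subsection{Lower bound}

Let $\gamma_1$ be the one-body density matrix, with unit trace, and let $d_N=\langle X_\phi\rangle\to0$. Since $\Tr h\gamma_1\le C$ and $\gamma_1\to|\phi\rangle\langle\phi|$, we have $\langle\phi,h\phi\rangle\le C$, and so $\cE[\phi]<\infty$.

Choose $\rho\to\infty$ with $\rho\le\ln N$ and $\rho^2d_N\to0$. Take $\chi$ and $\bar\chi$ smooth and radial, with $\chi=1$ for $|\mathbf r|\le\rho$, $\chi=0$ for $|\mathbf r|\ge2\rho$, and gradients $O(1/\rho)$. Then $h\ge\chi h\chi+\bar\chi h\bar\chi-C/\rho^2$ and $l=\chi l\chi+\bar\chi l\bar\chi$. Since $w\ge0$,
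\begin{align}
F\ge{}&\langle H\rangle_{\Gamma_\chi}-\Omega N\,\Tr\chi^2l\gamma_1-TS(\Gamma_\chi)\nonumber\\
&+\Bigl[\bigl\langle\textstyle\sum_i(h-\Omega l)_i\bigr\rangle_{\Gamma_{\bar\chi}}-TS(\Gamma_{\bar\chi})\Bigr]-o(N).
\end{align}
We estimate the four terms in turn.

(i) The trap energy gives $\Tr\bar\chi^2\gamma_1\le C/\rho^2$. Thus $\Gamma_\chi$ has at least $N(1-1/\rho)$ atoms with probability tending to one, and on average $o(N)$ of them are outside $\phi$. Equation~(\ref{eq:nrs}), followed by $K\to\infty$, gives $\langle H\rangle_{\Gamma_\chi}\ge N\cE[\phi]-o(N)$.

(ii) We have $(\chi^2l)^2\le C\rho^2h$. Splitting $\gamma_1$ with the projector on $\phi$ and applying the Cauchy-Schwarz inequality gives
\begin{equation}
\bigl|\Tr\chi^2l\gamma_1-\langle\phi,\chi^2l\phi\rangle\bigr|\le C\rho\sqrt{d_N}\to0.
\label{eq:lconv}
\end{equation}
Also $\langle\phi,\chi^2l\phi\rangle\to\ell[\phi]$.

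(iii) The state $\Gamma_\chi$ lives in a ball of radius $2\rho$ and has kinetic energy at most $CN$. The Dirichlet heat kernel is bounded by the free one, so the Gibbs principle gives $S(\Gamma_\chi)\le C\beta N+C\rho^3\beta^{-3/2}$ for every $\beta>0$. With $\beta=N^{-2/5}$ we obtain $TS(\Gamma_\chi)\le C\rho^3N^{17/20}=o(N)$.

(iv) By the Gibbs principle and Eq.~(\ref{eq:p}), the square bracket is at least $-Np$.

Together these prove Eq.~(\ref{eq:free}). The argument applies equally along subsequences.

\subsection{Upper bound}

By density in the energy norm and a diagonal argument, we may take $\phi$ smooth and supported in a fixed ball $|\mathbf r|<\rho$.

For the condensate we use a standard pair-correlated trial state (compare Ref.~\cite{lsy}),
\begin{equation}
\Psi_n=\prod_{i\le n}\phi(\mathbf r_i)\prod_{i<j\le n}\eta(\mathbf r_i-\mathbf r_j),\qquad n\le N.
\end{equation}
Here $\eta$ is the zero-energy scattering solution for $w_N$, normalised to one at $b=N^{-1/2}$ and set equal to one beyond. It satisfies $0\le\eta\le1$ and
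\begin{gather*}
\int(1-\eta^2)\le Cb^2/N,\qquad\int|\nabla\eta|\le Cb/N,\\
\int(|\nabla\eta|^2+w_N\eta^2)=[g+o(1)]/N.
\end{gather*}
Since $1-\prod\eta^2\le\sum(1-\eta^2)$, we have $\|\Psi_n-\phi\otimes\Psi_{n-1}\|\le Cb\|\Psi_{n-1}\|$. Thus $\Psi_n$ is condensed in $\phi$, and the ratio of successive norms tends to one.

Each term in the energy involves at most three atoms explicitly. We bound all other factors $\eta$ that contain these atoms by one. The one-body and pair terms then give at most $N\cE[\phi]+o(N)$. The terms containing $\nabla\phi\cdot\nabla\eta$ give $O(Nb)$, and the three-body terms give $O(Nb^2)$. For $n/N\to1$, the angular momentum is $N\ell[\phi]+o(N)$ by Eq.~(\ref{eq:lconv}).

For the cloud we take the ideal Gibbs state, at zero chemical potential, of $h-\Omega l$ in the region $|\mathbf r|>\rho+1$ with Dirichlet conditions. Let $Z_D$ be its partition function. The localisation inequality for $h$, now at radius $\rho+1$, and the min-max principle give $Z_DZ_{\rm in}\ge Z'$. Here $Z'$ is the partition function of $h-\Omega l+C$ in all space, and $Z_{\rm in}$ is that of $h-\Omega l$ in a fixed ball. As $\ln Z_{\rm in}=O(T^{3/2})$, we find $T\ln Z_D\ge Np-o(N)$.

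The Dirichlet condition only raises eigenvalues, so the cloud has mean energy $O(N)$ and mean number $O(T^3)$, uniformly in $\rho$. By the diamagnetic inequality its density is at most $CT^{3/2}$. Wick's theorem then bounds its interaction energy by $CT^{9/2}\int w_N=O(N^{1/8})$.

Finally we condition on the cloud having $M\le N^{7/8}$ atoms, an event whose probability tends to one, and place the other atoms in the normalised state $\Psi_{N-M}$. The two parts have disjoint supports and do not interact for large $N$. Their free energies therefore add, and the sum attains Eq.~(\ref{eq:free}). $\square$

\section{Proofs of Theorems \ref{th:main} and \ref{th:eq}}
\label{app:dyn}

A bound on mean values alone would allow the vortex to be lost in a finite fraction of runs. To exclude this, we show that the macroscopic observables commute in the limit, in the spirit of von Neumann's treatment of such observables. We can then condition on their values.

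\begin{lemma}\label{lem:comm}
For any normalised $\phi$ and continuous, compactly supported functions $G$ and $D$,
\[
\bigl\|[G(X_\phi),D(H/N,L/N)]\bigr\|\to0 .
\]
\end{lemma}

\emph{Proof.} As $\|X_\phi-X_\psi\|\le2\|\phi-\psi\|$, we may take $\phi\in C_c^\infty$. By the Stone-Weierstrass theorem it suffices to commute $X_\phi$ with $(H/N+1)^{-1}$ and $(L/N\pm i)^{-1}$.

Let $Q=|\phi\rangle\langle\phi|$. Both $[Q,l]$ and $[Q,h]$ are bounded, so the commutator with $(L/N\pm i)^{-1}$ is $O(1/N)$. For the interaction $w_{12}=w_N(\mathbf r_1-\mathbf r_2)$, the Cauchy-Schwarz inequality gives
\[
\pm i[Q_1,w_{12}]\le w_{12}+Q_1w_{12}Q_1\le w_{12}+C/N.
\]
Summing over atoms and pairs, we get $\pm i[NX_\phi,H]\le C(H+N)$. Hence $[X_\phi,(H/N+1)^{-1}]$, which equals $-(H+N)^{-1}[NX_\phi,H](H+N)^{-1}$, has norm at most $C/N$. $\square$

Say that a sequence has \emph{entropy at least} $s$ if, for each $\delta>0$, its eigenvalues above $\exp[-(s-\delta)N^{3/4}]$ have total weight $o(1)$.

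Given $(\phi,e,\ell)$, take continuous functions $0\le G_\delta,D_\delta\le1$ that equal one within distance $\delta$ of $0$ and of $(e,\ell)$ respectively, and vanish beyond distance $2\delta$. Put $B_\delta=D_\delta(H/N,L/N)\,G_\delta(X_\phi)$. We call $(\phi,e,\ell)$ an \emph{outcome} if $\limsup\Tr B_\delta\Gamma_NB_\delta^\dagger>0$ for every $\delta>0$.

\begin{lemma}\label{lem:out}
Every outcome of a sequence with entropy at least $s$ satisfies $\cE[\phi]+\cU(s,\ell-\ell[\phi])\le e$.
\end{lemma}

\emph{Proof.} Fix $\delta$. Delete the eigenvalues above $\exp[-(s-\delta)N^{3/4}]$ to obtain $\tilde\Gamma_N$, and normalise $B_\delta\tilde\Gamma_NB_\delta^\dagger$ to a state $\Gamma_N'$. Along a subsequence, the trace before normalisation is bounded away from zero. Hence
\[
S(\Gamma_N')\ge-\ln\|\Gamma_N'\|\ge(s-\delta)N^{3/4}-O(1).
\]
In $\Gamma_N'$ the values of $(H/N,L/N)$ lie within $2\delta$ of $(e,\ell)$. Lemma~\ref{lem:comm} gives $B_\delta^\dagger X_\phi B_\delta\le2\delta B_\delta^\dagger B_\delta+o(1)$, so that $\langle X_\phi\rangle\le2\delta+o(1)$.

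A diagonal subsequence with $\delta\to0$ is therefore condensed in $\phi$. Applying Lemma~\ref{lem:free} to it gives
\[
e-\Omega\ell-\tau s\ge\cE[\phi]-\Omega\ell[\phi]-p(\tau,\Omega)
\]
for all $\tau$ and $\Omega$. Equation~(\ref{eq:leg}) completes the proof. $\square$

\begin{lemma}\label{lem:conc}
Let $\Gamma_N$ be prepared in $(\phi,\tau,\Omega)$, and put $(s,j)=(\partial_\tau p,\partial_\Omega p)$. Then, in probability,
\begin{gather*}
-N^{-3/4}\ln\Gamma_N\to s,\qquad L/N\to\ell[\phi]+j,\\
H/N\to\cE[\phi]+\cU(s,j).
\end{gather*}
\end{lemma}

\emph{Proof.} Applying Lemma~\ref{lem:free} at another temperature $\tau'$ gives
\[
(\tau'-\tau)N^{-3/4}S\le p(\tau',\Omega)-p(\tau,\Omega)+o(1).
\]
Letting $\tau'\to\tau$ from both sides shows that $N^{-3/4}S\to s$ for every prepared sequence.

Next split $\Gamma_N=a\Gamma'+(1-a)\Gamma''$ with one of its spectral projectors, and suppose that $a$ has a positive limit along a subsequence. We have
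\[
F(\Gamma_N)\ge aF(\Gamma')+(1-a)F(\Gamma'')-T\ln2.
\]
A part whose weight does not vanish is condensed in $\phi$ and has energy $O(N)$, so it obeys Eq.~(\ref{eq:free}). A part whose weight vanishes still has $F\ge-Np$. It follows that $\Gamma'$ is itself prepared, and so $N^{-3/4}S(\Gamma')\to s$. This is impossible if the projector selects the eigenvalues above $\exp[-(s-\delta)N^{3/4}]$, or those below $\exp[-(s+\delta)N^{3/4}]$. The first claim follows.

The joint distributions of $(H/N,L/N)$ are tight, since $|L|\le H$. Let $(e,\ell)$ lie in the support of a limiting distribution. Then $(\phi,e,\ell)$ is an outcome, because $\langle X_\phi\rangle\to0$. By Lemma~\ref{lem:out} and Eq.~(\ref{eq:leg}),
\[
e-\Omega\ell\ge\cE[\phi]-\Omega\ell[\phi]+\tau s-p(\tau,\Omega),
\]
with equality only at the values stated in the lemma. The right-hand side is the limit of $\langle H-\Omega L\rangle/N$, and $H-\Omega L\ge0$. Fatou's lemma therefore forces equality almost surely. $\square$

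\emph{Proof of Theorem~\ref{th:main}.} Put $s_0=4A\tau^3$. Time evolution preserves the spectrum of $\Gamma_N$ and the joint distribution of $H$ and $L$. By Lemma~\ref{lem:conc}, the evolved sequence has entropy at least $s_0$, and $(H/N,L/N)\to(e_0,\ell_0)$ in probability.

Let $\phi$ lie in the support of $\nu$. The moments of $X_\phi$ converge to those of $1-|\langle\phi,\psi\rangle|^2$, with $\psi$ distributed according to $\nu$. Hence $\langle G_\delta(X_\phi)^2\rangle$ has a positive limit, and Lemma~\ref{lem:comm} shows that $(\phi,e_0,\ell_0)$ is an outcome. Lemma~\ref{lem:out} and Eq.~(\ref{eq:U}) now give Eq.~(\ref{eq:main}).

For the converse, strict inequality implies that $\cE[\phi]+\cU(s_1,\ell_0-\ell[\phi])=e_0$ for some $s_1>s_0$. Let $\Gamma_N^1$ be prepared in $\phi$, with the temperature and angular velocity that correspond to $(s_1,\ell_0-\ell[\phi])$. By Lemma~\ref{lem:conc}, both $\Gamma_N$ and $\Gamma_N^1$ have weight tending to one in the shell, if $\delta_N\to0$ slowly enough.

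We have $\Tr\Gamma_N^1P_NX_\phi P_N\to0$. There is thus a subspace $\mathcal K_N$ of the shell on which $P_NX_\phi P_N\le o(1)$, and which carries weight tending to one in $\Gamma_N^1$. As $\Gamma_N^1$ has entropy at least $s_1$,
\begin{equation}
\dim\mathcal K_N\ge\exp[(s_1-o(1))N^{3/4}].
\label{eq:dim}
\end{equation}
On the other hand, all but $o(1)$ of the weight of $\Gamma_N$ lies on $\exp[(s_0+o(1))N^{3/4}]$ eigenvectors. Their projections on the shell span a space of smaller dimension than $\mathcal K_N$. Take a unitary operator on the shell that maps this space into $\mathcal K_N$, and extend it by the identity. It has the required property. $\square$

\emph{Proof of Theorem~\ref{th:eq}.} We have $s_0\le s'<\infty$, because $\phi_0$ is a solution for $s=s_0$ and $\cU(s,j)\ge\cU(s,0)\to\infty$ as $s\to\infty$. Equation~(\ref{eq:dim}) holds for every $s_1>0$ that admits a solution. Letting $s_1$ approach $s'$, we see that $P_N/\Tr P_N$ has entropy at least $s'$ if $\delta_N\to0$ slowly enough.

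As in the preceding proof, each condensate wavefunction then satisfies $\cE[\phi]+\cU(s',\ell_0-\ell[\phi])\le e_0$. No wavefunction gives a value below $e_0$, since $s'$ could then be increased. So $\phi$ is a minimiser. Its Euler-Lagrange equation is Eq.~(\ref{eq:gp}), with $\Omega=\partial_j\cU$. Equation~(\ref{eq:lock}) is the condition $j=I'c'(\Omega)$ for the maximum in Eq.~(\ref{eq:U}). $\square$

\section{Angular momentum and circulation}
\label{app:wind}

Here limits refer to $R\to\infty$. We measure lengths in units of $R$, and write $\psi=R^{3/2}\phi$ and $v=x^2+y^2+\lambda^2z^2$. The rescaled TF density is $\varrho=(15\lambda/8\pi)(1-v)_+$. Completing the square in $\cE$ turns Eq.~(\ref{eq:low}) into
\begin{multline}
\int\Bigl[\tfrac12|\nabla\psi|^2+\frac{2\pi R^4}{15\lambda}(|\psi|^2-\varrho)^2\\
+\tfrac12R^4(v-1)_+|\psi|^2\Bigr]\le C_0\ln R.
\label{eq:GL}
\end{multline}
Let $\mathcal G$ consist of the circles about the $z$ axis on which $\varrho\ge R^{-1/2}$ and
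\[
\int_0^{2\pi}\bigl[|\partial_\theta\psi|^2+R^4(|\psi|^2-\varrho)^2\bigr]d\theta\le R.
\]
By Eq.~(\ref{eq:GL}), the circles in $v<1$ that violate the second condition fill a volume $O(R^{-1}\ln R)$.

On a circle in $\mathcal G$, the function $u=|\psi|-\sqrt\varrho$ has $\|u\|_2\le R^{-5/4}$ and $\|\partial_\theta u\|_2\le R^{1/2}$. Hence
\[
\sup u^2\le\frac{\|u\|_2^2}{2\pi}+2\|u\|_2\|\partial_\theta u\|_2\le CR^{-3/4},
\]
and so $|\psi|\ge\sqrt\varrho/2$ for large $R$. The phase $\vartheta$ therefore has a winding number $\kappa$, and $\|\partial_\theta\vartheta\|_2\le2R^{3/4}$. Since $\||\psi|^2-\varrho\|_2\le R^{-3/2}$,
\[
\Bigl|\int_0^{2\pi}|\psi|^2\partial_\theta\vartheta\,d\theta-2\pi\varrho\kappa\Bigr|\le2R^{-3/4}.
\]
Thus $\mathcal G$ contributes $\int_{\mathcal G}\varrho\kappa+O(R^{-3/4})$ to $\ell[\phi]$.

The complement of $\mathcal G$ contributes at most $\|\nabla\psi\|_2\,W^{1/2}$ in modulus, where $W=\int_{\mathcal G^c}(x^2+y^2)|\psi|^2$. The region $v\ge2$ adds $O(R^{-4}\ln R)$ to $W$, by the last term in Eq.~(\ref{eq:GL}). In the region $v<2$, replacing $|\psi|^2$ by $\varrho$ costs $O(R^{-2}\sqrt{\ln R})$, and $\int_{\mathcal G^c}\varrho=O(R^{-1/2})$. Hence $W=O(R^{-1/2})$, which proves Eq.~(\ref{eq:wind}). $\square$

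\end{document}
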